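\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Frozen percolation exists on every tree of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In frozen percolation, edges open at independent uniform times and a cluster stops growing once it is infinite. Aldous constructed this process on the binary tree, while Benjamini and Schramm showed that it does not exist on the square lattice. We prove that it exists on every tree of bounded degree, and more generally on every locally finite tree with $p_c>0$. No symmetry is assumed.

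In this generality the process is not the limit of the models in which large finite clusters freeze. On a certain subtree of the binary tree, those models converge along a subsequence to ordinary percolation.
\end{abstract}

\section{Introduction and statement of results}

Let $G=(V,E)$ be a locally finite graph, and give its edges independent clocks $\tau_e$, uniform on $[0,1]$. In the frozen percolation process of Aldous \cite{Aldous}, all edges start closed, and $e$ opens at time $\tau_e$ unless one of its endpoints then belongs to an infinite open cluster. Infinitely many clocks ring in every time interval, so this rule is an equation for the process rather than a construction of it.

\begin{defn}\label{def:fp}
A \emph{frozen percolation} on $G$ is a random set $\cA\subseteq E$, defined on a probability space carrying the clocks, such that almost surely, for every $e\in E$,
\[
e\in\cA\iff\text{both endpoints of $e$ lie in finite components of }\{f\in\cA:\tau_f<\tau_e\}.
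\]
We write $\cA_t=\{e\in\cA:\tau_e\le t\}$. The process is \emph{non-anticipating} if there is a filtration $(\cF_t)$ such that $\cF_t$ determines $\cA_t$ and the clocks that have rung by time $t$, and given $\cF_t$ the other clocks are independent and uniform on $(t,1]$.
\end{defn}

Aldous constructed such a process on the binary tree from the explicit solution of a recursive distributional equation. On $\mathbb Z^2$ there is none, by an argument of Benjamini and Schramm (see \cite[Section 3]{BT}). Being a tree does not obviously help. An observation of J\'arai, reported in the same place, shows that the rule can be contradictory on a half-line when the clocks are deterministic.

Van den Berg, Kiss and Nolin \cite{BKN} remarked on the absence of any simple condition on $G$ that ensures existence. To our knowledge, the constructions in the literature all use a self-similarity of the tree, exact or in law, to reduce the problem to a single equation. Our main result gives such a condition. Let $p_c(T)$ be the critical probability of ordinary bond percolation on $T$.

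\begin{thm}\label{thm:main}
Every locally finite tree $T$ with $p_c(T)>0$ carries a non-anticipating frozen percolation. In particular, every tree of bounded degree does.
\end{thm}

The process that we obtain has the same independence structure as that of Aldous. Each branch of $T$ has its own freezing time, and these times are independent for disjoint branches. Given that the root is not frozen at time $t<1$, its cluster is that of an independent, inhomogeneous percolation. This percolation is critical if the root can freeze immediately after $t$ (Remark \ref{rem:crit}).

The natural approach to Theorem \ref{thm:main} is through the $N$-parameter process of \cite{BLN,BKN}, in which a cluster freezes once it has at least $N$ edges. Let $\PP_N$ be its law, $\cC_t$ the cluster of the root at time $t$, and $|\cC_t|$ its number of edges. On the planted binary tree, Theorem 1 of \cite{BKN} states that, as $N\to\infty$,
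\begin{equation}\label{eq:BKN}
\PP_N(\cC_t=C)\to\PP_\infty(\cC_t=C)\ \text{ for finite }C,\qquad
\PP_N(|\cC_t|<N)\to\PP_\infty(|\cC_t|<\infty)=1\wedge\tfrac1{2t},
\end{equation}
where $\PP_\infty$ is the law of Aldous' process. On general trees this approach fails.

\begin{thm}\label{thm:example}
There are a spherically symmetric subtree $T$ of the binary tree, with $p_c(T)=1/\sqrt2$, and a sequence $N_n\to\infty$, such that
\[
\PP_{N_n}(|\cC_1|\ge N_n)\to0\qquad\text{and}\qquad
\PP_{N_n}(\cC_t=C)\to t^{|C|}(1-t)^{|\partial C|}
\]
for all $t\in[0,1]$ and all finite clusters $C$ of the root. Here $\partial C$ is the set of edges leaving $C$.
\end{thm}

So the limit is ordinary percolation, in which infinite clusters keep growing, although frozen percolation exists on this tree.

\begin{rem}
Our results do not settle existence on $\mathbb Z^d$ for $d\ge3$, which is open (see \cite{RSY}). They also do not cover trees with $p_c=0$, and we make no claim of uniqueness.
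\end{rem}

Let us describe the proof of Theorem \ref{thm:main}. It is easy to build processes in which infinite clusters freeze after a short delay. When the delay tends to $0$, the obstacles that keep a cluster finite may recede to infinity, and the limit then has an infinite cluster that is not frozen. We make use of these obstacles. By placing them along the sides of a subtree, we confine all infinite clusters to that subtree, at the cost of an arbitrarily small local change. It follows that, \emph{within the set of limits}, any subtree can be frozen at the first time it percolates. The main step is to show that this restricted operation suffices to produce processes with short delay once more. The passage to limits can therefore be repeated indefinitely, and Zorn's lemma and Baire's theorem give a process with no delay.

We end with some related work. Bandyopadhyay \cite[Section 8.2]{Ban} adapts Aldous' construction to a class of Galton--Watson trees, and Brouwer \cite{Bro} treats another boundary rule on the binary tree. R\'ath, Swart and Terpai \cite{RST} prove that Aldous' process is not a function of the clocks. Freezing at a discrete set of times, a variant of which we use below, is studied in \cite{RSS}. For $N$-parameter processes on planar lattices, the vanishing of the freezing probability is proved in \cite{Kiss,BKN2}.

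Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}. Sections \ref{sub:setting} and \ref{sub:process} reduce it to a statement about a system of recursive equations. Section \ref{sub:adm} introduces two operations on the solutions of this system. The two steps sketched above are carried out in Sections \ref{sub:cont} and \ref{sub:limits}, and combined in Section \ref{sub:end}. Theorem \ref{thm:example} is proved in Section \ref{sec:example}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Setting}\label{sub:setting}

We may assume that $T$ is infinite. Fix a root $o$. Let $|v|$ be the distance from $o$ to $v$, and let $T_v$ consist of $v$ and its descendants. We identify each vertex $w\ne o$ with the edge joining it to its parent, and write $\tau_w$ for its clock. In this section, a \emph{subtree} is a connected set of vertices containing $o$.

Let $I=[0,1]\cup\{\infty\}$, where $\infty$ is an isolated point. Following \cite{Aldous}, we look for variables $X_v\in I$, to be thought of as the freezing time of $v$ in $T_v$, such that
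\begin{equation}\label{eq:rec}
X_v=\min\{X_w:\ w\text{ a child of }v,\ \tau_w<X_w\},\qquad\min\emptyset=\infty .
\end{equation}
A \emph{solution} is a family $\mu=(\mu_v)_{v\in T}$ of probability measures on $I$ such that the right-hand side of \eqref{eq:rec} has law $\mu_v$ when all variables in it are independent and $X_w$ has law $\mu_w$. That law depends continuously on the $\mu_w$ in the weak topology. Hence the set $\cS$ of solutions is compact and metrizable in the product topology. It is not empty, as $X\equiv\infty$ is a solution.

For $t\in[0,1]$, put
\[
q_v(t)=\PP(X_v>t),\qquad\beta_v(t)=1-\int_0^tq_v(u)\,du,\qquad
a_v(t)=\beta_v(t)+tq_v(t)=1-\EE[X_v;X_v\le t].
\]
Then $\mu$ is a solution if and only if
\begin{equation}\label{eq:q}
q_v(t)=\prod_{w\text{ child of }v}a_w(t)\qquad\text{for all }v\text{ and }t.
\end{equation}
For $0<t<1$ we have $a_w(t)\ge\beta_w(t)\ge1-t$, so $q_v(t)>0$, and we define
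\[
p_w(t)=\frac{tq_w(t)}{\beta_w(t)+tq_w(t)} .
\]
Since $t/p_w(t)=1+\EE[1-X_w;X_w\le t]/q_w(t)$,
\begin{equation}\label{eq:mono}
0<p_w(t)\le t,\qquad\text{and}\qquad p_w(t)/t\ \text{ is non-increasing in }t.
\end{equation}

By Kolmogorov's theorem, a solution defines random variables $(X_v)$, coupled to the clocks, for which \eqref{eq:rec} holds almost surely. This is an inhomogeneous recursive tree process in the sense of \cite{AB}. For each $n$, the branches $T_w$ with $|w|=n$, with their $X$-variables and internal clocks, are independent of each other and of $(\tau_x)_{|x|\le n}$. Let $C_t(v)$ be the cluster of $v$ in $T_v$ formed by the edges $w$ with $\tau_w\le t$ and $\tau_w<X_w$.

For a family $r=(r_w)$ in $[0,1]$, \emph{percolation $r$} retains each edge $w$ independently with probability $r_w$. It \emph{survives} in a subtree $\Gamma$ (by default, in $T$) if with positive probability the cluster of $o$ has infinite intersection with $\Gamma$. If all $r_w$ are positive and $r$ does not survive in $\Gamma$, then almost surely $\Gamma$ contains no infinite retained path at all.

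\begin{lem}\label{lem:perc}
Let $0<t<1$ and $u\in[0,1]$. Given $X_v>t$, the cluster of $v$ in $T_v$ formed by the edges with $\tau_w\le u$ and $X_w>t$ is distributed as in percolation $\frac ut\,p(t)$. If $u\le t$, this cluster is $C_u(v)$.
\end{lem}

\begin{proof}
The event $\{X_v>t\}$ is the intersection, over the children $w$, of the independent events $\{X_w>t\text{ or }\tau_w\ge X_w\}$, of probabilities $a_w(t)$. Such an event contains $\{\tau_w\le u,\ X_w>t\}$, which has probability $uq_w(t)$. Given the latter, the branch $T_w$ has its law conditioned on $X_w>t$, and we iterate. Finally, if $X_v>t$ and $\tau_w\le t$ for a child $w$, then $\tau_w<X_w$ is equivalent to $X_w>t$.
\end{proof}

\begin{defn}
Let $\mu$ be a solution, $s\in(0,1]$ and $\delta>0$.
\begin{enumerate}
\item A subtree $\Gamma$ is \emph{alive} at $t\in(0,1)$ if $p(t)$ survives in $\Gamma$. It is \emph{dormant before $s$} if it is alive at no $t<s$.
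\item $\mu$ is \emph{proper} if $T$ is dormant before $1$.
\item $\mu$ is \emph{$\delta$-tame before $s$} if $e^{-\delta}p(t)$ survives for no $t<s$. When $s=1$, we just say \emph{$\delta$-tame}.
\item Two solutions \emph{agree before $s$} if, at every vertex, their laws have the same restriction to $[0,s)$.
\end{enumerate}
\end{defn}

Lemma \ref{lem:perc} has two consequences that we use repeatedly. First, tameness bounds the delay in freezing. If $\mu$ is $\delta$-tame and $te^\delta<1$, then
\begin{equation}\label{eq:delay}
C_t(v)\text{ is almost surely finite on }\{X_v>te^{\delta}\}.
\end{equation}
Second, $\Gamma$ is alive at $t$ if and only if $\PP(X_o>t,\ |C_t(o)\cap\Gamma|=\infty)>0$. Since $C_t(o)$ increases with $t$,
\begin{equation}\label{eq:open}
\text{a subtree alive at $t$ is alive throughout $[t,t+\varepsilon)$ for some $\varepsilon>0$.}
\end{equation}

We also need the standard moment criteria for percolation on trees, due to Lyons \cite{Ly1,Ly2}. Let $\partial T$ be the compact space of rays $\xi=(\xi_0=o,\xi_1,\dots)$. For a finite measure $m$ on $\partial T$, let $m(v)$ be the mass of the rays through $v$.

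\begin{lem}\label{lem:moment}
Consider a percolation on $T$, and let $\pi(v)$ be the probability that $v$ is connected to $o$.
\begin{enumerate}
\item[(a)] If $m(v)\le c\,\pi(v)/(1+|v|)^2$ for some $m\ne0$, some constant $c$ and all $v$, then it survives.
\item[(b)] If it survives, there is a measure $m\neq0$ with $m(v)\le\pi(v)$ for all $v$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), sum $m(v)/\pi(v)$ over the vertices $v$ with $|v|=n$ that are connected to $o$. This sum has mean $m(o)$. Its second moment is at most $\sum_xm(x)^2/\pi(x)\le c\,m(o)\sum_{j\geq1}j^{-2}$, so it is positive with probability bounded away from $0$. For (b), the sum of $\pi$ over any set separating $o$ from infinity is at least the survival probability. Now apply the max-flow min-cut theorem.
\end{proof}

\subsection{From a proper solution to the process}\label{sub:process}

The following step is essentially that of \cite{Aldous}.

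\begin{prop}\label{prop:process}
If there is a proper solution, then $T$ carries a non-anticipating frozen percolation.
\end{prop}

\begin{proof}
For a vertex $v$ with parent $u$, let $X_{u\to v}=X_v$. By induction on the distance from $o$, define variables on the edges directed towards $o$ so that every directed edge satisfies
\begin{equation}\label{eq:directed}
X_{u\to v}=\min\{X_{v\to w}:\ w\sim v,\ w\ne u,\ \tau_{vw}<X_{v\to w}\}.
\end{equation}
Let $Z_v$ be the same minimum taken over all $w\sim v$, and set
\[
\cA=\{uv:\ \tau_{uv}<X_{u\to v}\wedge X_{v\to u}\}.
\]
If $uv\in\cA$, then $Z_u=Z_v=X_{u\to v}\wedge X_{v\to u}>\tau_{uv}$. If $uv\notin\cA$, say $X_{u\to v}\le\tau_{uv}$, then $Z_v\le\tau_{uv}$. Thus
\begin{equation}\label{eq:A}
uv\in\cA\iff\tau_{uv}<Z_u\wedge Z_v .
\end{equation}

Suppose that $Z_v\le1$, and let $w$ attain the minimum defining $Z_v$. Then $X_{w\to v}\ge Z_v=X_{v\to w}>\tau_{vw}$, so $vw\in\cA$ and $Z_w=X_{v\to w}$. By \eqref{eq:directed}, the minimum defining $Z_w$ is attained at a neighbour other than $v$. Continuing in this way gives an infinite path from $v$ in $\cA$, all of whose clocks are smaller than $Z_v$.

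Next suppose that $t<Z_v\wedge1$ and that $v$ lies in an infinite component of $\cA_t$. We may increase $t$ and assume it rational. The component contains an infinite path leading away from $o$, along which $\tau_w\le t<Z_v\le X_w$. So $X_x>t$ and $|C_t(x)|=\infty$ for some vertex $x$. For a proper solution this almost surely does not happen, by Lemma \ref{lem:perc}. These two facts and \eqref{eq:A} show that $\cA$ is a frozen percolation.

Write $x^{[t]}=x$ if $x\le t$ and $x^{[t]}=\infty$ otherwise. Let $\cF_t$ be generated by all $\tau_w^{[t]}$ and $X_w^{[t]}$. Equations \eqref{eq:rec} and \eqref{eq:directed} also hold for the truncated variables, so $\cA_t$ is $\cF_t$-measurable. For the same reason, for each $n$, $\cF_t$ is generated by $(\tau_x^{[t]})_{|x|\le n}$ together with variables independent of $(\tau_x)_{|x|\le n}$. This gives the required conditional law of the clocks.
\end{proof}

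\begin{rem}\label{rem:crit}
We have $Z_o=X_o$, and on $\{X_o>t\}$ the cluster of $o$ in $\cA_t$ is $C_t(o)$. Its conditional law is that of percolation $p(t)$, which does not survive. On the other hand, on $\{t<X_o\le u\}$ there is a ray along which $\tau_w\le u$ and $X_w>t$. If this event has positive probability for all $u>t$, then Lemma \ref{lem:perc} shows that $(1+\varepsilon)p(t)$ survives for all small $\varepsilon>0$. In this sense $p(t)$ is critical.
\end{rem}

\subsection{Admissible families of solutions}\label{sub:adm}

We use two operations on solutions. To \emph{graft} $\nu$ onto $\mu$ at a vertex $w$, replace $\mu$ by $\nu$ on $T_w$ and recompute the laws at the ancestors of $w$ from \eqref{eq:q}. The result is a solution, and it depends continuously on $(\mu,\nu)$. If $\mu$ and $\nu$ are $\delta$-tame, so is the result, since only finitely many parameters are recomputed.

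The second operation freezes, at a given time $s\in(0,1)$, all subtrees that percolate for the first time at $s$. For a solution $\mu$ and a subtree $\Gamma$, put
\[
b_v^\Gamma=\PP_\mu\big(X_v>s,\ |C_s(v)\cap\Gamma|<\infty\big).
\]
We say that a solution $\mu'$ \emph{clears $\mu$ at $s$} if it agrees with $\mu$ before $s$ and
\begin{equation}\label{eq:clear}
q_v^{\mu'}(s)\le b_v^\Gamma\qquad\text{for all $v$ and all $\Gamma$ dormant before $s$}.
\end{equation}
Note that $\mu$ and $\mu'$ then have the same subtrees dormant before $s$, and the same values $\beta_w(s)$.

\begin{lem}\label{lem:clear}
The solutions that clear $\mu$ at $s$ form a non-empty closed set. In any of them, no subtree dormant before $s$ is alive at $s$.
\end{lem}

\begin{proof}
The sets $[0,s)$ and $(s,1]\cup\{\infty\}$ are open in $I$. Hence agreement before $s$ and \eqref{eq:clear} are both preserved under weak limits.

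A child $w$ of $v$ lies outside $C_s(v)$ with probability $\beta_w(s)$. Decomposing over the children as in Lemma \ref{lem:perc}, we get, for every $\Gamma$,
\begin{equation}\label{eq:b}
b_v^\Gamma=\prod_{w\text{ child of }v}\big(\beta_w(s)+sb_w^\Gamma\big).
\end{equation}
Let $\mu'_v$ coincide with $\mu_v$ on $[0,s)$, give mass $b_v^T$ to $\infty$, and give the remaining mass to $s$. For $t\ge s$ we then have $q^{\mu'}_w(t)=b_w^T$ and $a^{\mu'}_w(t)=\beta_w(s)+sb^T_w$. So $\mu'$ is a solution by \eqref{eq:b}. It clears $\mu$ at $s$, because $b^T_v\le b_v^\Gamma$.

The same decomposition shows that under $\mu$, given $X_o>s$ and $|C_s(o)\cap\Gamma|<\infty$, the cluster $C_s(o)$ is distributed as in the percolation with parameters $sb_w^\Gamma/(\beta_w(s)+sb_w^\Gamma)$. This percolation therefore does not survive in $\Gamma$. If $\mu'$ is any solution clearing $\mu$ at $s$ and $\Gamma$ is dormant before $s$, it dominates $p^{\mu'}(s)$ by \eqref{eq:clear}.
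\end{proof}

\begin{defn}
A set $\cY\subseteq\cS$ is \emph{admissible} if it is non-empty, closed and stable under grafting, and if for all $\mu\in\cY$ and $s\in(0,1)$ some element of $\cY$ clears $\mu$ at $s$.
\end{defn}

By Lemma \ref{lem:clear}, $\cS$ is admissible.

\subsection{Tame solutions in an admissible family}\label{sub:cont}

Clearing only guarantees the freezing of subtrees that have never been alive before. We now show that this is enough to keep the delay short.

\begin{prop}\label{prop:cont}
Let $\cY$ be admissible, $\delta>0$ and $s_0\in(0,1)$. If $\mu\in\cY$ is $\delta$-tame before $s_0$, then some $2\delta$-tame element of $\cY$ agrees with $\mu$ before $s_0$.
\end{prop}

We first prove two lemmas. They concern an arbitrary solution and an arbitrary finite measure $m$ on $\partial T$. Let $g_t(v)$ be the product of the $p_w(t)$ along the path from $o$ to $v$. For $\xi$ in the support of $m$, define
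\[
\rho_t(\xi)=\liminf_{n\to\infty}\frac1n\log\frac{g_t(\xi_n)}{m(\xi_n)}\in[-\infty,\infty].
\]
This analogue of a local dimension measures how supercritical $p(t)$ is along the rays typical for $m$. By \eqref{eq:mono},
\begin{equation}\label{eq:speed}
\rho_t\le\rho_u+\log(t/u)\qquad\text{for }u<t.
\end{equation}
The first lemma says that a positive value of $\rho$ can only be reached by growing at this maximal speed.

\begin{lem}\label{lem:growth}
Let $0<u<t<1$. For $m$-almost every $\xi$, if $\rho_t(\xi)>\log(t/u)$, then $\rho_u(\xi)=\rho_t(\xi)-\log(t/u)$.
\end{lem}

\begin{proof}
Let $z_v=q_v(u)/q_v(t)-1\geq 0$. We have $a_w(u)-a_w(t)=\EE[X_w;u<X_w\le t]\ge uq_w(t)z_w$. So, with $w$ ranging over the children of $v$, \eqref{eq:q} gives
\[
z_v=\prod_w\frac{a_w(u)}{a_w(t)}-1\ \ge\ \sum_w\frac{a_w(u)-a_w(t)}{a_w(t)}\ \ge\ \frac ut\sum_wp_w(t)z_w .
\]
Iterating, $\sum_{|v|=n}(u/t)^ng_t(v)z_v\le z_o$. The rays with $(u/t)^ng_t(\xi_n)z_{\xi_n}>n^2m(\xi_n)$ thus have total mass at most $z_o/n^2$. By the Borel--Cantelli lemma, for almost every $\xi$ and all large $n$,
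\[
z_{\xi_n}\le n^2\Big(\frac tu\Big)^n\frac{m(\xi_n)}{g_t(\xi_n)} .
\]
If $\rho_t(\xi)>\log(t/u)$, it follows that $z_{\xi_n}\to0$. Now
\[
1\le\frac tu\cdot\frac{p_w(u)}{p_w(t)}=(1+z_w)\frac{a_w(t)}{a_w(u)}\le1+z_w ,
\]
so $\frac1n\log\big(g_u(\xi_n)/g_t(\xi_n)\big)\to-\log(t/u)$.
\end{proof}

Let $D\subset(0,1)$ be countable and dense. We call $s\in(0,1)$ a \emph{record} for $\xi$ if $0<\rho_s(\xi)<\infty$ and $\rho_u(\xi)<\rho_s(\xi)$ for all $u\in D$ with $u<s$.

\begin{lem}\label{lem:record}
If $s$ is a record for a set of rays of positive $m$-measure, then some subtree is dormant before $s$ and alive at $s$.
\end{lem}

\begin{proof}
We thin the tree at random so that it only just percolates at time $s$. By the theorems of Lusin and Egorov, the given set contains a compact set $K$ with $m(K)>0$ on which $\rho_s$ is continuous and, for some sequence $\varepsilon_n\to0$,
\begin{equation}\label{eq:egorov}
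m(\xi_n)\le g_s(\xi_n)\,e^{-n(\rho_s(\xi)-\varepsilon_n)}\qquad\text{for all }\xi\in K,\ n\ge1.
\end{equation}
Let $T^K$ be the union of the rays in $K$. As $K$ is closed, every ray of $T^K$ belongs to $K$. For $v\in T^K$, set
\[
\kappa(v)=\sup\Big\{(1+|w|)^2\,\frac{m(w)}{g_s(w)}:\ w\in T_v\cap T^K\Big\}.
\]
This function is positive and non-increasing along rays. It is finite, by \eqref{eq:egorov} and $\min_K\rho_s>0$. Moreover, \eqref{eq:egorov} and the continuity of $\rho_s$ on $K$ give
\begin{equation}\label{eq:kappa}
\limsup_{n\to\infty}\tfrac1n\log\kappa(\xi_n)\le-\rho_s(\xi)\qquad\text{for all }\xi\in K.
\end{equation}

Retain each edge $w$ of $T^K$, with parent $v$, independently with probability $\kappa(w)/\kappa(v)$. Let $\Gamma$ be the cluster of $o$. If we then apply an independent percolation $p(u)$, a vertex $v\in T^K$ is connected to $o$ with probability $\pi_u(v)=\kappa(v)g_u(v)/\kappa(o)$.

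For $u=s$ we have $m(v)\le\kappa(o)\pi_s(v)/(1+|v|)^2$ on $T^K$. Lemma \ref{lem:moment}(a), applied to the restriction of $m$ to $K$, shows that the combined percolation survives. So $\Gamma$ is alive at $s$ with positive probability.

Now let $u\in D$, $u<s$. For every $\xi\in K$, \eqref{eq:kappa} gives
\[
\liminf_{n\to\infty}\frac1n\log\frac{\pi_u(\xi_n)}{m(\xi_n)}\le\rho_u(\xi)-\rho_s(\xi)<0 .
\]
Given $\varepsilon>0$, each ray of $T^K$ therefore has a first vertex $v$ with $\pi_u(v)\le\varepsilon m(v)$. None of these vertices is an ancestor of another, so the combined percolation reaches one of them with probability at most $\varepsilon m(o)$. Hence it does not survive.

Thus, almost surely, $\Gamma$ is alive at no $u\in D\cap(0,s)$. It is then dormant before $s$, by \eqref{eq:open}. Some realization of $\Gamma$ has both required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
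Choose an integer $k$ with $e^{-k\delta}<s_0$, and put $\gamma=\delta/(k+1)$. The \emph{grid} consists of those times $s_0e^{j\gamma}$, $j\ge0$, that are smaller than $1$. Starting from $\mu$, clear within $\cY$ at each grid time, in increasing order. The final solution $\nu$ agrees with $\mu$ before $s_0$. A clearing changes nothing at earlier times. So by Lemma \ref{lem:clear}, for every grid time $s$, no subtree dormant before $s$ is alive at $s$ in $\nu$. From now on, all quantities refer to $\nu$.

Suppose that $\nu$ is not $2\delta$-tame, so that $e^{-2\delta}p(t_*)$ survives for some $t_*<1$. Lemma \ref{lem:moment}(b) gives a measure $m\ne0$ with $\rho_{t_*}\ge2\delta$ on its support. Take $D$ to contain $t_*$ and the grid. For $m$-almost every $\xi$:
\begin{enumerate}
\item[(i)] $\rho_u(\xi)\le\delta$ for all $u\in D$ with $u<s_0$, and so $\rho_t(\xi)<\infty$ for all $t$, by \eqref{eq:speed};
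\item[(ii)] the conclusion of Lemma \ref{lem:growth} holds for all $u<t$ in $D$;
\item[(iii)] no grid time is a record for $\xi$.
\end{enumerate}
Here (iii) follows from Lemma \ref{lem:record}. If (i) failed for some $u$, there would be $c,\varepsilon>0$ and a set of rays of positive measure on which $m(\xi_n)\le ce^{-(\delta+\varepsilon)n}g_u(\xi_n)$ for all $n$. Lemma \ref{lem:moment}(a), applied to the restriction of $m$ to this set, would show that $e^{-\delta}p(u)$ survives, contrary to the hypothesis on $\mu$.

Fix a ray satisfying (i)--(iii), and let $M(t)=\delta\vee\sup\{\rho_u:u\in D,\ u\le t\}$. We claim that
\begin{equation}\label{eq:M}
M(t)\le M(e^{-\delta}t)+\gamma\qquad\text{for all }t\in(0,1).
\end{equation}
Otherwise $\rho_y>M(e^{-\delta}t)+\gamma$ for some $y\in D$ with $y\le t$. By (i), $y\ge s_0$. Let $s$ be the last grid time not exceeding $y$. Then $\log(y/s)<\gamma<\rho_y$, so by (ii),
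\[
\rho_s=\rho_y-\log(y/s)>M(e^{-\delta}t)\ge\delta .
\]
Let $u\in D$, $u<s$. If $u>e^{-\delta}s$, then (ii) gives $\rho_u=\rho_s-\log(s/u)<\rho_s$. If $u\le e^{-\delta}s$, then $\rho_u\le M(e^{-\delta}t)<\rho_s$. So $s$ is a record, which contradicts (iii) and proves \eqref{eq:M}.

Applying \eqref{eq:M} $k$ times, and then (i), we obtain
\[
2\delta\le M(t_*)\le M(e^{-k\delta}t_*)+k\gamma=\delta+k\gamma<2\delta .
\]
This contradiction shows that $\nu$ is $2\delta$-tame.
\end{proof}

\subsection{Limits of tame solutions}\label{sub:limits}

For an admissible set $\cY$, define
\[
\cY'=\bigcap_{\delta>0}\overline{\{\mu\in\cY:\ \mu\text{ is $\delta$-tame}\}}\ \subseteq\ \cY .
\]

\begin{prop}\label{prop:limits}
If $p_c(T)>0$ and $\cY$ is admissible, then $\cY'$ is admissible.
\end{prop}

The \emph{side branches} of a subtree $\Gamma$ are the branches $T_w$ such that $w$ is not in $\Gamma$ but its parent is. The next lemma places obstacles in all side branches at once.

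\begin{lem}\label{lem:graft}
Let $\mu\in\cY'$ and $\delta>0$. Let $\Gamma$ be a subtree, and for each $v\in\Gamma$ let $U_v$ be a neighbourhood of $\mu_v$. Then there is $\nu\in\cY$ with $\nu_v\in U_v$ for all $v\in\Gamma$, which coincides with some $\delta$-tame solution on each side branch of $\Gamma$.
\end{lem}

\begin{proof}
Fix a metric for weak convergence on $I$. Choose $\varepsilon_v>0$ so that $U_v$ contains the closed ball of radius $\varepsilon_v$ around $\mu_v$. Enumerate the side branches as $T_{w_1},T_{w_2},\dots$ Starting from $\mu$, at step $j$ graft a $\delta$-tame element of $\cY$ at $w_j$.

Just before this step, the law at $w_j$ is still $\mu_{w_j}$. Since $\mu\in\cY'$, the new law there can be taken arbitrarily close to it. By continuity we can arrange that, at each of the finitely many ancestors $v$ of $w_j$, the law moves by less than $2^{-j}\varepsilon_v$. The successive solutions belong to $\cY$ and converge. Their limit $\nu$ has the required properties.
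\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limits}]
Since $p_w(t)\le t$, every solution is $\delta$-tame before $p_c(T)/2$, for every $\delta$. By Proposition \ref{prop:cont}, the nested compact sets defining $\cY'$ are non-empty. So $\cY'$ is non-empty and closed. It is stable under grafting, because grafting is continuous and preserves $\delta$-tameness.

It remains to show that each $\mu\in\cY'$ can be cleared within $\cY'$ at each $s\in(0,1)$. Let $b_v$ be the infimum of $b_v^\Gamma$ over the subtrees that are dormant before $s$ for $\mu$. This class of subtrees contains the finite ones and is stable under finite unions.

Fix an integer $k$ so large that $\delta=1/k$ satisfies $se^{3\delta}<1$. Choose $\Gamma$ in this class such that
\[
v\in\Gamma\quad\text{and}\quad b_v^\Gamma\le b_v+\delta\qquad\text{whenever }|v|\le k.
\]
Choose also $t\in(s,se^\delta)$ that is not an atom of any $\mu_v$. As functions of the law at $v$, the numbers $q_v(t)$ and $p_v(t)$, and the element $p_v(\cdot)$ of $L^1(0,1)$, are continuous at $\mu_v$. Lemma \ref{lem:graft} therefore gives $\nu\in\cY$, coinciding with a $\delta$-tame solution on each side branch, such that $\nu_v$ is within distance $\delta$ of $\mu_v$ for all $v\in\Gamma$, and
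\begin{equation}\label{eq:close}
\sup_{v\in\Gamma}|q_v^\nu(t)-q_v^\mu(t)|\le\delta,\qquad
\sum_{v\in\Gamma}|p^\nu_v(t)-p^\mu_v(t)|\le\delta,\qquad
\sum_{v\in\Gamma}\int_0^1|p_v^\nu(u)-p_v^\mu(u)|\,du<\infty .
\end{equation}

By the last bound, for almost every $u$ the percolations $p^\nu(u)$ and $p^\mu(u)$ can be coupled so that they differ on only finitely many edges of $\Gamma$. So for almost every $u<s$, $\Gamma$ is not alive at $u$ in $\nu$. By \eqref{eq:open}, $\Gamma$ is dormant before $s$ for $\nu$.

If $u<se^\delta$, then $e^{-\delta}p^\nu(u)\le p^\nu(e^{-\delta}u)$ by \eqref{eq:mono}, so $e^{-\delta}p^\nu(u)$ does not survive in $\Gamma$. It has no infinite path in a side branch either. Thus $\nu$ is $\delta$-tame before $se^\delta$. Proposition \ref{prop:cont} gives a $2\delta$-tame solution $\nu^k\in\cY$ that agrees with $\nu$ before $se^\delta$.

Let $|v|\le k$. We use in turn \eqref{eq:delay}, then Lemma \ref{lem:perc} with the first two bounds in \eqref{eq:close}, and then $t>s$:
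\begin{align}
q_v^{\nu^k}(se^{3\delta})\le q_v^{\nu^k}(te^{2\delta})
&\le\PP_{\nu^k}\big(X_v>t,\ |C_t(v)\cap\Gamma|<\infty\big)\nonumber\\
&\le\PP_{\mu}\big(X_v>t,\ |C_t(v)\cap\Gamma|<\infty\big)+2\delta
\ \le\ b_v^\Gamma+2\delta\ \le\ b_v+3\delta .\label{eq:bound}
\end{align}

Let $\mu'$ be a subsequential limit of $\nu^k$ as $k\to\infty$. Since $\nu^k$ is $(2/k)$-tame, $\mu'\in\cY'$. For $k\ge|v|$, the law $\nu_v^k$ coincides on $[0,s)$ with a law within distance $1/k$ of $\mu_v$. Hence $\mu'$ agrees with $\mu$ before $s$. Finally, \eqref{eq:bound} gives $q_v^{\mu'}(s')\le b_v$ for all $s'\in(s,1)$, and so $q_v^{\mu'}(s)\le b_v$ by right-continuity. Thus $\mu'$ clears $\mu$ at $s$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}\label{sub:end}

The intersection of a chain of admissible sets is admissible. Indeed, it is closed, stable under grafting, and non-empty by compactness. If $\mu$ belongs to it, then the closed set of solutions clearing $\mu$ at $s$ meets every member of the chain, and hence meets the intersection. By Zorn's lemma there is a minimal admissible set $\cY$. Proposition \ref{prop:limits} gives $\cY'=\cY$. So for every $\delta>0$, the $\delta$-tame elements of $\cY$ are dense in $\cY$.

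For a solution $\mu$, let
\[
\Theta(\mu)=\int_0^1\PP_\mu\big(X_o>t,\ |C_t(o)|=\infty\big)\,dt
=\inf_n\int_0^1\PP_\mu\big(X_o>t,\ C_t(o)\text{ reaches distance }n\big)\,dt .
\]
By Lemma \ref{lem:perc}, the last integrand is a polynomial in $q_o(t)$ and finitely many $p_w(t)$. Along a convergent sequence of solutions, these converge for all but countably many $t$. So each integral on the right is continuous in $\mu$, and $\Theta$ is upper semicontinuous. If $\mu$ is $\delta$-tame, then \eqref{eq:delay} gives
\[
\Theta(\mu)\le(1-e^{-\delta})+\int_0^{e^{-\delta}}\PP_\mu(t<X_o\le te^\delta)\,dt\le2\delta .
\]
For each $j\geq1$, the set $\{\mu\in\cY:\Theta(\mu)<1/j\}$ is therefore open and dense in the compact space $\cY$. By Baire's theorem, $\Theta(\mu)=0$ for some $\mu\in\cY$. By \eqref{eq:open}, this solution is proper, and Proposition \ref{prop:process} completes the proof. \hfill$\Box$

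\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

The tree $T$ is built in stages from a rapidly increasing sequence $(L_n)$. Stage $n$ consists of $L_n$ generations in which every vertex has two children, followed by $L_n+1$ generations in which every vertex has one child. Let $\ell_n=\sum_{i\le n}(2L_i+1)$, let $V_k$ be the number of vertices in generation $k$, and put $\alpha=1/\sqrt2$. Then $V_{\ell_n}\alpha^{\ell_n}=\alpha^n$, and $V_k\alpha^k\ge\alpha^n$ for $k\le\ell_n$. A first moment bound and Lemma \ref{lem:moment}(a), with $m$ uniform, give $p_c(T)=\alpha$.

Let $T^{(n)}$ consist of the first $n$ stages, with every vertex having two children from generation $\ell_n$ on. Let $\mu$ be the solution on $T^{(n)}$ given by Aldous' law $q_v(t)=1\wedge(4t^2)^{-1}$ for $|v|\ge\ell_n$. For these vertices $p_v(t)\le1/2$, and the argument of Lemma \ref{lem:perc} also applies at $t=1$. So $C_t(v)$ is almost surely finite on $\{X_v>t\}$, for all $v$ and all $t\le1$.

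\begin{lem}\label{lem:wall}
With $L_1,\dots,L_{n-1}$ fixed, $\limsup_{L_n\to\infty}\PP_\mu(X_o\le1)\le\alpha^{n-1}$.
\end{lem}

\begin{proof}
Write $L=L_n$ and $\ell=\ell_{n-1}$. Let $X^{(j)}$ have the law of $X_v$ for $|v|=\ell+j$, and fix $u\in(\alpha,1)$. If $X_v\le1$, there is an infinite path in $T_v$ from $v$ along which $\tau_w<X_w=X_v$. Hence
\[
\PP(X_o\le1)\le V_\ell\,u^\ell+V_\ell\,\PP(u<X^{(0)}\le1).
\]
The first term tends to $\alpha^{n-1}$ as $u\downarrow\alpha$. So it suffices to prove that $\PP(u<X^{(0)}\le1)\to0$ as $L\to\infty$.

Let $A_j=1-\EE[X^{(j)};X^{(j)}\le u]$. Choose $u'\in(\alpha,u)$ and $\varepsilon\in(0,1/2)$ with $2(1-\varepsilon)u'^2>1$. For $0\le j<L$, \eqref{eq:q} gives
\begin{align}
\PP(u<X^{(j)}\le1)&\le2A_{j+1}\,\PP(u<X^{(j+1)}\le1),\label{eq:up}\\
\PP(u'<X^{(j)}\le u)&\ge2u'A_{j+1}\,\PP(u'<X^{(j+1)}\le u).\label{eq:low}
\end{align}
Also $\PP(u'<X^{(L)}\le u)\ge c\,u'^{\,L+1}$, where $c>0$ depends only on $u$ and $u'$.

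Fix $J$. For large $L$ there is $j\in(J,L]$ with $A_j\le1-\varepsilon$. Otherwise \eqref{eq:low} would give
\[
1\ge\PP(u'<X^{(J)}\le u)\ge c\,(2(1-\varepsilon)u')^{L-J}u'^{\,L+1},
\]
and the right-hand side tends to infinity.

Next, counting paths to generation $\ell_n$ gives $\PP(X^{(i)}\le0.7)\le2^{L-i}\,0.7^{2L+1-i}\le0.98^L$ for $0\le i\le L$. Since $\PP(X^{(i)}\le u)=1-A_{i+1}^2$ for $i<L$, we get
\[
A_i\le f(A_{i+1})+0.98^L,\qquad f(x)=0.3+0.7x^2 .
\]
The function $f$ is increasing on $[0,1]$, with fixed points $3/7$ and $1$. So $f(x)\le x-2/r$ on $[0.45,1-\varepsilon]$ for some integer $r=r(\varepsilon)$. Take $L$ so large that $0.98^L\le1/r$. As $i$ decreases from $j$, $A_i$ drops by at least $1/r$ per step until it is at most $0.45$, and then it stays at most $0.45$. Thus $A_i\le0.45$ for $i\le J-r$, and \eqref{eq:up} gives $\PP(u<X^{(0)}\le1)\le0.9^{J-r}$. As $J$ was arbitrary, the lemma follows.
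\end{proof}

We now turn to the $N$-parameter process, on $T$ or on $T^{(n)}$. Let $q_v^N(t)$ be the probability that, in the process run on $T_v$ alone, the cluster of $v$ at time $t$ has fewer than $N$ edges. Put $\beta^N_v(t)=1-\int_0^tq_v^N(u)\,du$. This is the probability that the edge $v$ is closed at time $t$ in the process run on $T_v$ with that edge added.

As in the proof of \cite[Lemma 1]{BKN}, the cluster of $v$ in $T_v$ equals a given $C$ with $|C|<N$ exactly when all clocks of $C$ have rung and each edge of $\partial C$ is closed in its own process. This has probability $t^{|C|}\prod_{w\in\partial C}\beta_w^N(t)$. Hence
\begin{equation}\label{eq:N}
q_v^N(t)=\sum_{|C|<N}t^{|C|}\prod_{w\in\partial C}\beta_w^N(t)\le\prod_{w\text{ child of }v}\big(\beta^N_w(t)+tq^N_w(t)\big).
\end{equation}

We claim that on $T^{(n)}$, $q_v^N(t)\to q_v(t)$ for all $v$ and $t$. For $|v|\ge\ell_n$, the branch $T_v$ consists of two planted binary trees. The equality in \eqref{eq:N} says that $q_v^N(t)$ is the probability that two independent root clusters have fewer than $N$ edges in total, so the claim follows from \eqref{eq:BKN}. Now assume the claim for all strict descendants $w$ of $v$, so that $\beta_w^N\to\beta_w$. The inequality in \eqref{eq:N} and \eqref{eq:q} give $\limsup_Nq_v^N(t)\le q_v(t)$. The equality and Fatou's lemma give
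\[
\liminf_{N\to\infty} q^N_v(t)\ge\PP_\mu(X_v>t,\ |C_t(v)|<\infty)=q_v(t).
\]
This proves the claim.

We choose $L_n$ and $N_n$ inductively. By Lemma \ref{lem:wall} and the claim, if first $L_n$ and then $N_n\ge n$ are large enough, the root of $T^{(n)}$ freezes in the $N_n$-parameter process with probability at most $2\alpha^{n-1}$.

The trees $T$ and $T^{(n)}$ coincide up to generation $\ell_n+L_{n+1}$. Whether an edge opens is determined by the edges within distance $N_n$ that rang earlier. A chain of $k$ such dependencies, starting within distance $N_n$ of the root, exists with probability at most $c^k/k!$, where $c$ depends only on $N_n$. So if $L_{n+1}$ is large enough, the root of $T$ freezes with probability at most $3\alpha^{n-1}$, whatever the later choices are. This gives the first assertion of the theorem, namely $q_o^{N_n}(1)\to1$ on $T$.

Finally, suppose that $q_v^{N_n}(1)\to1$, and let $w$ be a child of $v$. The factors on the right of \eqref{eq:N} are at most $1$. Taking $t=1$, we get
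\[
\int_0^1\big(q_w^{N_n}(u)-q_w^{N_n}(1)\big)\,du\to0 .
\]
The integrand is non-negative, and $q_w^{N_n}(u)\to1$ for $u<1/2$ by comparison with subcritical percolation. Hence $q_w^{N_n}(1)\to1$. By induction this holds at every vertex, so $\beta_w^{N_n}(t)\to1-t$ for all $w$. The second assertion follows from the product formula above. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Aldous} D.~Aldous. The percolation process on a tree where infinite clusters are frozen. \emph{Math. Proc. Cambridge Philos. Soc.}, 128:465--477, 2000.

\bibitem{AB} D.~Aldous and A.~Bandyopadhyay. A survey of max-type recursive distributional equations. \emph{Ann. Appl. Probab.}, 15:1047--1110, 2005.

\bibitem{Ban} A.~Bandyopadhyay. Bivariate uniqueness and endogeny for recursive distributional equations: two examples. arXiv:math/0407175, 2004.

\bibitem{Bro} R.~Brouwer. A modified version of frozen percolation on the binary tree. arXiv:math/0511021, 2005.

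\bibitem{Kiss} D.~Kiss. Frozen percolation in two dimensions. \emph{Probab. Theory Related Fields}, 163:713--768, 2015.

\bibitem{Ly1} R.~Lyons. Random walks and percolation on trees. \emph{Ann. Probab.}, 18:931--958, 1990.

\bibitem{Ly2} R.~Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.}, 20:2043--2088, 1992.

\bibitem{RSS} B.~R\'ath, J.~M. Swart and M.~Sz\H{o}ke. A phase transition between endogeny and nonendogeny. arXiv:2103.14408, 2021.

\bibitem{RST} B.~R\'ath, J.~M. Swart and T.~Terpai. Frozen percolation on the binary tree is nonendogenous. \emph{Ann. Probab.}, 49:2272--2316, 2021.

\bibitem{RSY} B.~R\'ath, M.~Sz\H{o}ke and D.~Yeo. The window process of slightly subcritical frozen percolation. arXiv:2610.37320, 2026.

\bibitem{BLN} J.~van den Berg, B.~N.~B. de Lima and P.~Nolin. A percolation process on the square lattice where large finite clusters are frozen. \emph{Random Structures Algorithms}, 40:220--226, 2012.

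\bibitem{BKN} J.~van den Berg, D.~Kiss and P.~Nolin. A percolation process on the binary tree where large finite clusters are frozen. \emph{Electron. Commun. Probab.}, 17(2):1--11, 2012.

\bibitem{BKN2} J.~van den Berg, D.~Kiss and P.~Nolin. Two-dimensional volume-frozen percolation: deconcentration and prevalence of mesoscopic clusters. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 51:1017--1084, 2018.

\bibitem{BT} J.~van den Berg and B.~T\'oth. A signal-recovery system: asymptotic properties, and construction of an infinite-volume process. \emph{Stochastic Process. Appl.}, 96:177--190, 2001.

\end{thebibliography}

\end{document}
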